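\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An elementary proof of well-posedness for SQG fronts]{An elementary proof of well-posedness for the surface quasi-geostrophic front equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SQG front equation, weighted energies, symmetrization, local conservation of mass}
\subjclass{35Q35}

\begin{abstract}
Ai and Avadanei proved that the surface quasi-geostrophic (SQG) front equation is locally well-posed for large data in $H^s$, $s>5/2$, and that small localized data in $H^s$, $s>4$, give global solutions which decay like $t^{-1/2}$. We give short proofs of both theorems. The energy estimates come from one symmetrization of a double integral, without paradifferential calculus. The sharp decay comes from local conservation of mass, without wave packets or an asymptotic equation.
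\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the surface quasi-geostrophic (SQG) model, a temperature $\theta$ on $\R^2$ is transported according to
\[
\theta_t+u\cdot\nabla\theta=0,\qquad u=(-\Delta)^{-1/2}\nabla^\perp\theta .
\]
A front is a solution which takes one constant value above the graph of a function $\varphi(t,\cdot):\R\to\R$ and another below it. The graph moves by the equation (see Hunter--Shu \cite{HS})
\begin{equation}\label{SQG}
\D_t\varphi-A_\varphi\varphi_x=2\log|D_x|\,\D_x\varphi,\qquad \varphi(0)=\varphi_0,
\end{equation}
where
\[
A_\varphi v(x)=\int\bigg(\frac1{|y|}-\frac1{\sqrt{y^2+(\varphi(x+y)-\varphi(x))^2}}\bigg)\big(v(x+y)-v(x)\big)\,dy .
\]
If $\varphi$ is a solution and $\kappa>0$, a change of variables shows that so is
\begin{equation}\label{scaling}
\varphi_{(\kappa)}(t,x)=\kappa^{-1}\varphi\big(\kappa t,\kappa(x+2t\log\kappa)\big).
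\end{equation}

For closed contours, the local theory in Sobolev spaces was developed in a constant speed parametrization by Gancedo \cite{G} in $H^3$, by Gancedo--Nguyen--Patel \cite{GNP} in $H^s$, $s>2$, and by Chen--Sun \cite{CS} in $H^2$. For fronts in a more singular member of the generalized SQG family, small global solutions were constructed by C\'ordoba--G\'omez-Serrano--Ionescu \cite{CGI}.

Hunter--Shu--Zhang treated a cubic truncation of \eqref{SQG} in \cite{HSZ1}, and the full equation with small smooth data in \cite{HSZ2}. Ai--Avadanei \cite{AA} removed the smallness condition from the local theory and proved the two theorems below. They later lowered the thresholds to $s>2$ and $s>3$ by adding a normal form analysis \cite{AA2}; see also \cite{AA3}. The energy estimates in \cite{HSZ2,AA,AA2} are based on paralinearization. The sharp decay is obtained there from an asymptotic equation for a profile, derived either by resonance analysis or by the wave packet method of Ifrim--Tataru \cite{IT1}.

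\medskip

The purpose of this article is to prove the theorems of \cite{AA} without these tools. There are three simplifications:
\begin{itemize}
\item all energy estimates follow from one inequality, Proposition~\ref{p:key}, in which the weight is an ordinary positive function;
\item the equation is differentiated only an integer number of times, in the global theory as well as the local one;
\item the modulus of the profile is controlled by a conservation law, so that the cubic interactions never have to be computed.
\end{itemize}
Besides basic facts on Sobolev and H\"older spaces, we quote only the Moser inequalities and van der Corput's lemma.

We begin with the local result, which is \cite[Theorem 1.1]{AA}.

\begin{theorem}\label{t:lwp}
Let $s>\frac52$ and $R>0$. There is $T=T(R)>0$ such that each $\varphi_0\in H^s(\R)$ with $\|\varphi_0\|_{H^s}<R$ gives rise to exactly one solution $\varphi\in C([0,T];H^s)$ of \eqref{SQG}. The map $\varphi_0\mapsto\varphi$ is continuous from this ball to $C([0,T];H^s)$.
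\end{theorem}

For the global result, which is \cite[Theorem 1.2]{AA}, let $L=x+2t+2t\log|D_x|$ and
\[
\|\varphi\|_X=\|\varphi\|_{H^s}+\|L\D_x\varphi\|_{L^2},\qquad
\|\varphi\|_Y=\||D_x|^{3/4-\delta}\varphi\|_{L^\infty}+\||D_x|^{2+\delta}\varphi\|_{L^\infty}.
\]
In \cite{AA}, $\delta$ is a small positive number. We give an explicit range.

\begin{theorem}\label{t:gwp}
Let $s>4$ and $0<\delta<\min\{\frac12,\frac{s-4}2\}$. If $\|\varphi_0\|_X\le\eps$ and $\eps$ is small enough, then the solution of \eqref{SQG} is global, and for all $t\ge0$
\[
\|\varphi(t)\|_X\lesssim\eps\jb t^{C\eps^2},\qquad \|\varphi(t)\|_Y\lesssim\eps\jb t^{-1/2}.
\]
\end{theorem}

We do not address the lower thresholds of \cite{AA2}, or the modified scattering discussed separately in \cite[Section 7]{AA}.

\medskip

Several ingredients are borrowed. Our weight $(1+\varphi_x^2)^{-k-1/2}$ is the symbol of the paradifferential weight in \cite{AA}, which goes back to \cite{HSZ1,HSZ2}. Symmetrizing double integrals is standard in contour dynamics \cite{G,GNP}, and \eqref{pointwise} is an identity of the type used by C\'ordoba--C\'ordoba \cite{CC}. Fractional exponents are reached, as in \cite{AA}, by the Bona--Smith argument \cite{BS} in the dyadic form of \cite{ITprimer,ABITZ}.

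In the global part, the plan of combining slowly growing energies with a uniform bound on the Fourier transform is that of Hayashi--Naumkin \cite{HN}. The scaling vector field was used for \eqref{SQG} in \cite{HSZ2,AA}, and Lemma~\ref{l:flux} localizes the mass conservation observed in \cite{AA}. Comparing functions of the group velocity with functions of $x/t$ is familiar from scattering theory \cite{DG}, and density-flux identities are central to the work of Ifrim--Tataru on nonlocalized data \cite{IT2}. We do not know of an earlier use of these ideas to replace the asymptotic equation.

\medskip

Section~\ref{s:prelim} collects notation and elementary bounds. Section~\ref{s:sym} contains the weighted inequality, and Section~\ref{s:energy} turns it into energy estimates. Theorems~\ref{t:lwp} and~\ref{t:gwp} are proved in Sections~\ref{s:lwp} and~\ref{s:gwp}.

\section{Notation and preliminaries}\label{s:prelim}

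We write $\|\cdot\|_q$ for the $L^q$ norm and $\jb y=(1+y^2)^{1/2}$. The Fourier transform is unitary, and the H\"older spaces $C^{m,\delta}$ are inhomogeneous. We fix $0<\delta<\min\{\frac12,s-\frac52\}$, so that $H^s$ and $H^3$ embed in $C^{2,\delta}$. Constants may always depend on $s$ and $\delta$. Most integrals in $y$ will be dominated by
\[
\omega(y)=|y|^{\delta-1}\jb y^{-1}\in L^1(\R).
\]
A solution is called \emph{smooth} if it is continuous in time with values in every $H^k$.

\subsection{Classical estimates}
Let $\sigma\ge0$ and let $F$ be smooth with $F(0)=0$. The Moser inequalities \cite[Lemmas A.8, A.9]{Tao}, \cite[Chapter 13, \S3]{Taylor} state that
\begin{gather}
\|gh\|_{H^\sigma}\lesssim\|g\|_\infty\|h\|_{H^\sigma}+\|g\|_{H^\sigma}\|h\|_\infty,\qquad
\|F(h)\|_{H^\sigma}\lesssim_{F,\|h\|_\infty}\|h\|_{H^\sigma},\label{moser}\\
\|\D_x^{j_1}h\cdots\D_x^{j_m}h\|_2\lesssim\|h\|_\infty^{m-1}\|h\|_{H^{j_1+\dots+j_m}}.\label{GN}
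\end{gather}
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that if $\Phi$ is smooth and real, with $\Phi''\ge\mu>0$ on an interval $I$, then
\begin{equation}\label{vdc}
\Big|\int_Ie^{i\Phi}\,d\xi\Big|\lesssim\min\Big\{\mu^{-1/2},\ \big(\inf_I|\Phi'|\big)^{-1}\Big\}.
\end{equation}

\subsection{Difference quotients}
The quotient $\delta^yh(x)=(h(x+y)-h(x))/y$ satisfies
\begin{equation}\label{dq}
\|\delta^yh\|_q\le\|h_x\|_q,\quad \|\delta^yh\|_q\lesssim\jb y^{-1}\|h\|_{W^{1,q}},\quad
\|\delta^yh\|_{H^{\sigma-1/2}}\lesssim|y|^{-1/2}\|h\|_{H^\sigma}.
\end{equation}
From now on
\[
F(p)=1-\jb p^{-1},\qquad G(p)=\int_0^pF,\qquad Q(\varphi)=\int G(\delta^y\varphi)\sgn y\,dy,\qquad \Lambda=2\log|D_x| .
\]
Then $A_\varphi\varphi_x=\D_xQ(\varphi)$, and \eqref{SQG} reads $\varphi_t=\D_x(\Lambda\varphi+Q(\varphi))$.

\begin{lemma}\label{l:Q}
For $\sigma\ge2$, the map $\varphi\mapsto\D_x(\Lambda\varphi+Q(\varphi))$ is Lipschitz on bounded sets from $H^\sigma$ to $H^{\sigma-3/2}$. Moreover,
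\begin{equation}\label{Qbounds}
\|Q(\varphi)\|_2\lesssim\|\varphi_x\|_\infty\|\varphi\|_{H^2}^2,\qquad
\|\D_xQ(\varphi)\|_2\lesssim\|\varphi_x\|_{W^{1,\infty}}^2\|\varphi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Gdiff}
G(\delta^y\varphi)-G(\delta^y\psi)=\delta^y(\varphi-\psi)\int_0^1F\big(\tau\delta^y\varphi+(1-\tau)\delta^y\psi\big)\,d\tau .
\end{equation}
On bounded sets of $H^\sigma$, \eqref{moser} and \eqref{dq} bound the $H^{\sigma-1/2}$ norm of this by a multiple of $|y|^{-1/2}\jb y^{-1}\|\varphi-\psi\|_{H^\sigma}$, which is integrable in $y$. The linear term is clear. For \eqref{Qbounds}, use $|G(p)|\le|p|^3$ and $|F(p)|\le p^2$. Apply the first bound in \eqref{dq} to one of the three factors and the second bound to the other two.
\end{proof}

The linear part of the equation can also be written with differences:
\begin{equation}\label{log}
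\D_x\Lambda h(x)=2c_0h_x(x)-\int\big(h(x+y)-h(x)-yh_x(x)1_{|y|<1}\big)\frac{dy}{y|y|},
\end{equation}
where $c_0=\int_0^\infty(\sin r-r1_{r<1})r^{-2}\,dr$. Indeed, the substitution $r=|\xi y|$ shows that the integral has symbol $2i\xi(c_0-\log|\xi|)$. This formula extends $\D_x\Lambda$ to $C^{1,\delta}$.

\section{Symmetrization and the linearized equation}\label{s:sym}

Time plays no role in this section. Let $\varphi,\psi$ have $C^{2,\delta}$ norm at most $M$, and let $\varphi_x,\psi_x$ have $C^{1,\delta}$ norm at most $B$. We may assume $B\le M$. Implicit constants here and in Section~\ref{s:energy} may depend on $M$ and on the integer $k\ge0$.

We use two points $x,z\in\R$ and always write $y=z-x$. Define the symmetric functions
\[
p_h(x,z)=\frac{h(z)-h(x)}{y}=\int_0^1h_x(x+ry)\,dr,\qquad
f=\int_0^1F\big(\tau p_\varphi+(1-\tau)p_\psi\big)\,d\tau,
\]
and the symmetric operators
\[
Av(x)=\int f\,\frac{v(z)-v(x)}{|y|}\,dz,\qquad A'v(x)=\int(f_x+f_z)\,\frac{v(z)-v(x)}{|y|}\,dz .
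\]
Differentiation at fixed $y$ gives $\D_xA=A\D_x+A'$. Finally, put
\[
\cL_k=\D_x(\Lambda+A)+kA',\qquad a(x)=1-f(x,x).
\]
When $\psi=\varphi$ we have $A=A_\varphi$ and $a=\jb{\varphi_x}^{-1}$, and $v_t=\cL_0v$ is the linearized equation. We will see that $\cL_k$ governs the $k$th derivative of a solution.

The integral formula for $p_\varphi$ gives $\|p_\varphi\|_{C^{1,\delta}(\R^2)}\lesssim B$. The quotient formula gives $|p_\varphi|\lesssim|y|^{-1}$ and $|\nabla p_\varphi|\lesssim B|y|^{-1}$. The same holds for $p_\psi$. Since $F(0)=F'(0)=0$, it follows that
\begin{equation}\label{fbounds}
\|f\|_{C^{1,\delta}(\R^2)}\lesssim B^2,\qquad |f|\lesssim\jb y^{-1},\qquad|\nabla f|\lesssim B^2\jb y^{-1}.
\end{equation}

\begin{lemma}\label{l:bdd}
The operators $\D_x\Lambda$, $A\D_x$ and $A'$ are bounded from $C^{1,\delta}$ to $L^\infty$ and from $H^2$ to $L^2$.
\end{lemma}

\begin{proof}
By \eqref{log} and \eqref{fbounds}, the three integrands are $O(\omega(y)\|h\|_{C^{1,\delta}})$ when the operators act on $h$. By \eqref{dq}, the last two have $L^2_x$ norm $O(\jb y^{-2}\|h\|_{H^2})$. The $L^2$ bound for $\D_x\Lambda$ follows from its symbol.
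\end{proof}

\begin{proposition}\label{p:key}
For every real $v\in H^2$,
\[
\Big|\int a^{2k+1}\,v\,\cL_kv\,dx\Big|\lesssim B^2\|v\|_2^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:bdd} we may take $v\in C_c^\infty$. Write $[v]=v(z)-v(x)$. The definitions and \eqref{log} give
\begin{align*}
A(v^2)-2vAv&=\int\frac f{|y|}[v]^2\,dz,\\
A'(v^2)-2vA'v&=\int\frac{f_x+f_z}{|y|}[v]^2\,dz,\\
\D_x\Lambda(v^2)-2v\,\D_x\Lambda v&=-\int\frac1{y|y|}[v]^2\,dz .
\end{align*}
Differentiate the first identity in $x$, at fixed $z$. Its integrand is locally Lipschitz, and the term $-2v_xAv$ appears on both sides and cancels. Adding the third identity and $k$ times the second, we obtain
\begin{equation}\label{pointwise}
2v\cL_kv=\cL_k(v^2)+\int\Big(\frac{1-f}y-(k+1)f_x-kf_z\Big)\frac{[v]^2}{|y|}\,dz .
\end{equation}
Let $w=a^{2k+1}$, so that $\|w-1\|_{C^{1,\delta}}\lesssim B^2$. We integrate \eqref{pointwise} against $w$, and average the absolutely convergent double integral with its image under $x\leftrightarrow z$. Since $\D_x\Lambda$ is skew-symmetric and $A,A'$ are symmetric, the result is
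\begin{equation}\label{identity}
2\int wv\cL_kv\,dx=\int\big(kA'w-Aw_x-\D_x\Lambda w\big)v^2\,dx-\frac12\iint S(x,z)\frac{[v]^2}{|y|}\,dz\,dx,
\end{equation}
where
\[
S=(1-f)\,p_w+w(x)\big((k+1)f_x+kf_z\big)+w(z)\big((k+1)f_z+kf_x\big).
\]

The first integral on the right of \eqref{identity} is $O(B^2\|v\|_2^2)$ by Lemma~\ref{l:bdd} applied to $w-1$. For the second, \eqref{fbounds} shows that $\|S\|_{C^{0,\delta}(\R^2)}\lesssim B^2$ and $|S|\lesssim B^2|y|^{-1}$. On the diagonal $f_x+f_z=-a_x$, so our choice of $w$ gives
\[
S(x,x)=aw_x-(2k+1)wa_x=0 .
\]
Hence $|S|/|y|\lesssim B^2\omega(y)$, and the double integral is also $O(B^2\|v\|_2^2)$.
\end{proof}

\section{Energy estimates}\label{s:energy}

To construct solutions we will need to allow a viscosity $0\le\nu\le1$:
\begin{equation}\label{visc}
\varphi_t=\D_x(\Lambda\varphi+Q(\varphi))+\nu\varphi_{xx}.
\end{equation}
We consider solutions on $[0,T]$ which satisfy
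\begin{equation}\label{control}
\|\varphi(t)\|_{C^{2,\delta}}\le M,\qquad\|\varphi_x(t)\|_{C^{1,\delta}}\le B(t),\qquad\|\varphi_x(t)\|_\infty\le N(t),
\end{equation}
with $B$ and $N$ continuous. Their growth is measured by
\[
\Gamma_k(t)=C_k\jb{N(t)}^{k+1}\exp\Big(C_{k,M}\int_0^tB^2\,d\tau\Big),
\]
where the constants are large and increase with $k$.

By Lemma~\ref{l:bdd} with $\psi=\varphi$,
\begin{equation}\label{slope}
\|(\D_t-\nu\D_x^2)\varphi_x\|_\infty=\|\cL_0\varphi_x\|_\infty\lesssim B .
\end{equation}
The heat flow is a contraction on $L^\infty$. So if $\|\varphi_x(0)\|_\infty\le R$, we may take $N(t)=R+C_Mt$ and $B=M$. With this choice,
\begin{equation}\label{short}
\Gamma_k(t)\le C_{k,R}\qquad\text{for }t\le T_{k,M},
\end{equation}
where $T_{k,M}>0$ and $C_{k,R}$ \emph{does not depend on $M$}. This is all that is needed for large data.

\begin{proposition}\label{p:energy}
a) If $\varphi,\psi\in C([0,T];H^s)$ solve \eqref{SQG} and satisfy \eqref{control}, then
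\[
\|\varphi(t)-\psi(t)\|_2\le\Gamma_0(t)\|\varphi(0)-\psi(0)\|_2 .
\]
b) If $\varphi$ is a smooth solution of \eqref{visc} satisfying \eqref{control}, and $k\ge3$ is an integer, then
\[
\|\varphi(t)\|_{H^k}\le\Gamma_k(t)\|\varphi(0)\|_{H^k}.
\]
\end{proposition}

\begin{proof}
a) By Lemma~\ref{l:Q} and \eqref{Gdiff}, the difference $v=\varphi-\psi$ lies in $C^1([0,T];L^2)$ and solves $v_t=\cL_0v$. The weight $a=\int_0^1\jb{\tau\varphi_x+(1-\tau)\psi_x}^{-1}d\tau$ satisfies $\jb N^{-1}\le a\le1$, and $|a_t|\lesssim B^2$ by \eqref{slope}. Proposition~\ref{p:key} gives $\frac d{dt}\int av^2\lesssim B^2\int av^2$, and Gr\"onwall's inequality applies.

b) We use Section~\ref{s:sym} with $\psi=\varphi$. Let $v=\D_x^k\varphi$ and $u=\delta^y\varphi$. By the chain rule,
\[
\D_x^{k+1}G(u)=F(u)\,\delta^yv_x+(k+1)F'(u)u_x\,\delta^yv+r,
\]
where $r$ is a linear combination of products
\[
G^{(m)}(u)\,\D_x^{k_1}u\cdots\D_x^{k_m}u,\qquad 1\le k_i\le k-1,\qquad k_1+\dots+k_m=k+1 .
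\]
If $m\ge3$ we apply \eqref{GN} to $u_x$, which is $O(B\jb y^{-1})$. If $m=2$ then $k_1,k_2\ge2$, and we apply \eqref{GN} to $u_{xx}$, which is $O(B|y|^{\delta-1})$; in this case we also use $|G''(u)|\le B$. Both cases give
\[
\|r\|_2\lesssim B^2|y|^{\delta-1}\|u\|_{H^{k-1}}\lesssim B^2\omega(y)\|\varphi\|_{H^k}.
\]
Integrating against $\sgn y\,dy$, and using $A\D_x+(k+1)A'=\D_xA+kA'$, we find
\[
v_t=\cL_kv+\nu v_{xx}+\mathcal R,\qquad\|\mathcal R\|_2\lesssim B^2\|\varphi\|_{H^k}.
\]

Now let $W(p)=\jb p^{-2k-1}$, $w=W(\varphi_x)=a^{2k+1}$, and
\[
E=\int\varphi^2+wv^2\,dx,\qquad\text{so that}\qquad E\le\|\varphi\|_{H^k}^2\le C_k\jb N^{2k+1}E .
\]
The terms of $dE/dt$ without a factor $\nu$ are $O(B^2\|\varphi\|_{H^k}^2)$, by \eqref{Qbounds}, \eqref{slope}, $|W'(p)|\lesssim|p|$ and Proposition~\ref{p:key}. The others are $-2\nu\|\varphi_x\|_2^2$ and
\[
\nu\int W'(\varphi_x)\varphi_{xxx}v^2+2wvv_{xx}\,dx
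=-\nu\int W''(\varphi_x)\varphi_{xx}^2v^2+4w_xvv_x+2wv_x^2\,dx .
\]
This is at most $CB^2\|v\|_2^2$, because $-4w_xvv_x-2wv_x^2\le2w_x^2v^2/w$. Thus $dE/dt\le C_{k,M}B^2E$.
\end{proof}

\section{Local well-posedness}\label{s:lwp}

The uniqueness in Theorem~\ref{t:lwp} is contained in Proposition~\ref{p:energy}a). For existence we start with smooth data.

\begin{proposition}\label{p:smooth}
If $\varphi_0\in\bigcap_kH^k$, then \eqref{SQG} has a smooth solution, which can be continued as long as its $C^{2,\delta}$ norm stays bounded.
\end{proposition}

\begin{proof}
Let $\nu>0$. For $0<t\le1$ and $r\ge0$, the operator $e^{\nu t\D_x^2}$ maps $H^\sigma$ to $H^{\sigma+r}$ with norm $O_{\nu,r}(t^{-r/2})$. With $r=\frac32$, Lemma~\ref{l:Q} and the contraction principle give a solution $\varphi^\nu\in C_tH^3$ of \eqref{visc}, which persists while its $H^3$ norm is bounded. With $r=\frac74$, each use of Duhamel's formula gains a quarter of a derivative, so $\varphi^\nu$ is smooth.

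Let $\|\varphi_0\|_{H^3}<R$. As long as $\|\varphi^\nu\|_{H^3}\le2C_{3,R}R$, we can take $M$ depending only on $R$. Then Proposition~\ref{p:energy}b) and \eqref{short} improve this bound to $C_{3,R}R$ for $t\le T=T_{3,M}$. By continuity, $\varphi^\nu$ exists and obeys this bound on $[0,T]$. By Proposition~\ref{p:energy}b) and the equation, $\varphi^\nu$ and $\D_t\varphi^\nu$ are then bounded in every $H^k$, uniformly in $\nu$.

Along a sequence $\nu\to0$, the functions $\varphi^\nu$ therefore converge locally uniformly, and weakly in every $H^k$ at each time. The limit $\varphi$ is Lipschitz in time with values in every $H^k$. Since $|G(\delta^y\varphi^\nu)|\lesssim\jb y^{-3}$, we have $Q(\varphi^\nu)\to Q(\varphi)$ pointwise and boundedly, so $\varphi$ solves \eqref{SQG}. The continuation statement follows because $T$ depends only on the $H^3$ norm, which Proposition~\ref{p:energy}b) controls.
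\end{proof}

Now let $\varphi_0\in H^s$ and fix an integer $k>s$. Let $0\le\eta\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\le j}=\eta(2^{-j}D_x)$ for $j\ge0$, and $P_{\le-1}=0$. Let $\varphi^j$ be the smooth solution with data $P_{\le j}\varphi_0$. By Plancherel's theorem, the seminorms
\[
c_j(\varphi_0)=2^{js}\|(P_{\le j}-P_{\le j-1})\varphi_0\|_2+2^{j(s-k)}\|P_{\le j}\varphi_0\|_{H^k},\qquad
c_{>i}=\Big(\sum_{j>i}c_j^2\Big)^{1/2}
\]
satisfy $c_{>-1}(\varphi_0)\lesssim\|\varphi_0\|_{H^s}$.

\begin{lemma}\label{l:interp}
Suppose that $\varphi^0,\dots,\varphi^n$ exist on $[0,T]$ and satisfy \eqref{control} with the same $M,B,N$. Then, with $C$ depending only on $s$ and $k$,
\[
\|\varphi^j(t)-\varphi^i(t)\|_{H^s}\le C\,\Gamma_k(t)\,c_{>i}(\varphi_0),\qquad-1\le i<j\le n .
\]
\end{lemma}

\begin{proof}
Let $d_l=\varphi^l(t)-\varphi^{l-1}(t)$. The two parts of Proposition~\ref{p:energy} give $\|d_l\|_2\le\Gamma_k2^{-ls}c_l$ and $\|d_l\|_{H^k}\le2\Gamma_k2^{l(k-s)}c_l$. The weights $m_l(\xi)=2^{2ls}+2^{2l(s-k)}\jb\xi^{2k}$ satisfy $\sum_{l\ge0}m_l^{-1}\lesssim\jb\xi^{-2s}$. By the Cauchy--Schwarz inequality,
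\[
\int\jb\xi^{2s}\Big|\sum_{i<l\le j}\hat d_l\Big|^2d\xi\lesssim\sum_{i<l\le j}\int m_l|\hat d_l|^2\,d\xi\lesssim\Gamma_k^2c_{>i}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lwp}]
The data $P_{\le j}\varphi_0$ have slope at most $R$. By Lemma~\ref{l:interp} with $i=-1$ and by \eqref{short}, there is $R'=R'(R)$, independent of $M$, such that
\[
\max_{j\le n}\|\varphi^j(t)\|_{H^s}\le R'
\]
as long as $t\le T_{k,M}$ and $\varphi^0,\dots,\varphi^n$ stay in the ball of radius $M$ in $C^{2,\delta}$. Choose $M$ so that this ball contains the ball of radius $2R'$ in $H^s$, and set $T=T_{k,M}$. For each $n$, continuity and Proposition~\ref{p:smooth} show that these solutions exist and obey the bound on all of $[0,T]$.

By Lemma~\ref{l:interp}, $\varphi^j$ converges in $C([0,T];H^s)$. The limit $\varphi$ solves \eqref{SQG} by Lemma~\ref{l:Q}, and $\|\varphi-\varphi^j\|_{C_tH^s}\lesssim_Rc_{>j}(\varphi_0)$.

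Let $\psi$ be the solution for another datum $\psi_0$ in the ball. We estimate $\varphi^j-\psi^j$ by interpolating between the two parts of Proposition~\ref{p:energy}. As $c_{>j}(\psi_0)\le c_{>j}(\varphi_0)+C\|\varphi_0-\psi_0\|_{H^s}$, we get
\[
\|\varphi-\psi\|_{C_tH^s}\lesssim_Rc_{>j}(\varphi_0)+\|\varphi_0-\psi_0\|_{H^s}+2^{js}\|\varphi_0-\psi_0\|_2^{1-s/k}.
\]
Letting $\psi_0\to\varphi_0$ and then $j\to\infty$ proves continuous dependence.
\end{proof}

\section{Global well-posedness}\label{s:gwp}

\subsection{Notation}
In this section $s$ and $\delta$ are as in Theorem~\ref{t:gwp}, and implicit constants depend on nothing else. For $\lambda\in2^{\mathbb Z}$ let $\varphi_\lambda=\eta_\lambda(D_x)\varphi$, where $\eta_\lambda(\xi)=\eta(\xi/\lambda)-\eta(2\xi/\lambda)$. Bernstein's inequality and the dyadic description of H\"older spaces give
\begin{equation}\label{Y}
\|\varphi_x\|_{C^{1,\delta}}\lesssim\|\varphi\|_Y\lesssim\sum_\lambda(\lambda^{3/4-\delta}+\lambda^{2+\delta})\|\varphi_\lambda\|_\infty\lesssim\|\varphi\|_{H^3}.
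\end{equation}

The group velocity is the multiplier $V=-2-2\log|D_x|$, and $L=x-tV$. The letter $v$ now denotes a velocity, and $\xi_v=e^{-1-v/2}$ is the corresponding positive frequency. Our main object is
\[
\rho(t,v)=\xi_v|\hat\varphi(t,\xi_v)|^2 .
\]
It is the distribution of mass among the velocities: as $|\hat\varphi|$ is even and $|dv|=2\,d\xi/\xi$,
\begin{equation}\label{rho-test}
\int\chi(v)\rho(t,v)\,dv=\jb{\chi(V)\varphi,\varphi}_{L^2},\qquad\chi\in C_c^\infty(\R).
\end{equation}

\subsection{Overview of the proof}
We work with the smooth solutions $\varphi^j$ of Section~\ref{s:lwp}. Their data satisfy $\|P_{\le j}\varphi_0\|_X\lesssim\eps$, since $[x,P_{\le j}]\D_x$ is bounded on $L^2$ uniformly in $j$. Fix $n$ and assume that
\begin{equation}\label{boot}
\|\varphi^j(t)\|_Y\le C_0\eps\jb t^{-1/2},\qquad0\le j\le n,\quad0\le t\le T,
\end{equation}
where $C_0$ is a large constant and $C_0\eps\le1$.

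The energy estimates will show that the $X$ norm, and with it the $H^1$ norm of $\rho$, grows very slowly. Local conservation of mass will show that $\rho$ converges in $H^{-3}$ at a fixed polynomial rate. By interpolation $\rho$ stays bounded, and a linear estimate then improves \eqref{boot}.

\subsection{Local conservation of mass}

\begin{lemma}\label{l:flux}
If $\varphi\in H^2$ and $\zeta$ is bounded and Lipschitz, then
\[
\Big|\int\zeta\varphi_xQ(\varphi)\,dx\Big|\lesssim\|\zeta_x\|_\infty\|\varphi_x\|_\infty\|\varphi\|_{H^2}^3 .
\]
In particular, taking $\zeta=1$, smooth solutions of \eqref{SQG} conserve $\|\varphi\|_2$.
\end{lemma}

\begin{proof}
Let $\Psi(p)=\int_0^pG$, and write $p=p_\varphi(x,z)$ and $y=z-x$. At fixed $z$ we have $\D_xp=(p-\varphi_x(x))/y$, and therefore
\[
\sgn y\;G(p)\,\varphi_x(x)=\sgn y\,\big(pG(p)-\Psi(p)\big)-\D_x\big(|y|\Psi(p)\big).
\]
Multiply by $\zeta(x)$ and integrate over $\R^2$. The first term on the right is odd under $x\leftrightarrow z$, so there we may replace $\zeta(x)$ by $\frac12(\zeta(x)-\zeta(z))$. In the second we integrate by parts. Both contributions are $O(\|\zeta_x\|_\infty\iint|y|p^4)$, and by \eqref{dq}
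\[
\iint|y|p^4\,dx\,dz\lesssim\|\varphi_x\|_\infty\|\varphi\|_{H^2}^3\int|y|\jb y^{-3}\,dy .\qedhere
\]
\end{proof}

\subsection{Energy estimates}
Until the last paragraph of this section, $\varphi$ denotes any one of $\varphi^0,\dots,\varphi^n$, and \eqref{boot} is in force.

\begin{proposition}\label{p:X}
We have $\|\varphi(t)\|_X\lesssim\eps\jb t^\beta$ on $[0,T]$, where $\beta=CC_0^2\eps^2$.
\end{proposition}

\begin{proof}
By \eqref{Y}, \eqref{boot} and conservation of mass, \eqref{control} holds with $M,N\lesssim1$ and $B\lesssim C_0\eps\jb t^{-1/2}$. Hence $\Gamma_k(t)\lesssim\jb t^\beta$, and Lemma~\ref{l:interp} with $i=-1$ gives the $H^s$ bound.

For $\frac12\le\kappa<1$, the rescaled solution \eqref{scaling} satisfies \eqref{control} with comparable parameters. By Proposition~\ref{p:energy}a),
\[
\|\varphi_{(\kappa)}(t)-\varphi(t)\|_2\lesssim\jb t^\beta(1-\kappa)\|(x\D_x-1)\varphi(0)\|_2\lesssim(1-\kappa)\eps\jb t^\beta .
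\]
By Fatou's lemma, the function
\[
\D_\kappa\varphi_{(\kappa)}\big|_{\kappa=1}=t\varphi_t+(x+2t)\varphi_x-\varphi=L\varphi_x-\varphi+t\D_xQ(\varphi)
\]
has $L^2$ norm $O(\eps\jb t^\beta)$. So does $t\D_xQ(\varphi)$, by \eqref{Qbounds} and $tB^2\lesssim1$. This bounds $L\varphi_x$.
\end{proof}

\subsection{Vector field bounds}
The next lemma concerns a fixed time and does not use the equation.

\begin{lemma}\label{l:linear}
For $t\ge1$ we have
\begin{gather}
\|\rho\|_{H^1_v}\lesssim\|\varphi\|_X^2,\qquad\rho(t,v)\lesssim\jb{\xi_v}^{-s}\|\varphi\|_X^2,\label{rho}\\
t^{1/2}\|\varphi_\lambda\|_\infty\lesssim\sup_{\lambda/2\le\xi_v\le2\lambda}\rho(t,v)^{1/2}+\min\big\{\jb\lambda^{-s/2},(t\lambda)^{-1/4}\big\}\|\varphi\|_X .\label{disp}
\end{gather}
\end{lemma}

\begin{proof}
Write $\hat\varphi(\xi)=e^{2it\xi\log\xi}g(\xi)$ for $\xi>0$. The operator $L$ acts on $g$ as $i\D_\xi$, so
\[
\|\jb\xi^sg\|_2+\|\xi g'\|_2\lesssim\|\varphi\|_X .
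\]
Thus $h(v)=\xi_v^{1/2}g(\xi_v)$ satisfies $\|\jb{\xi_v}^sh\|_2+\|h'\|_2\lesssim\|\varphi\|_X$. Since $\rho=|h|^2$ and $|h(v)|^2\le2\|h\|_{L^2(-\infty,v)}\|h'\|_2$, we get \eqref{rho}.

Next let $g_\lambda=\eta_\lambda g$, which is supported in $I=[\lambda/2,2\lambda]$. Up to a constant, $\varphi_\lambda(x)$ is the real part of
\[
J=\int_Ie^{i\Phi}g_\lambda\,d\xi,\qquad\Phi=x\xi+2t\xi\log\xi,\qquad\Phi''\ge\mu:=t/\lambda .
\]
We estimate $J$ in two ways. First, expand $g_\lambda$ as a Fourier integral. Adding a linear function to $\Phi$ does not change $\Phi''$, so \eqref{vdc} gives
\[
|J|\lesssim\mu^{-1/2}\|\widehat{g_\lambda}\|_1\lesssim\mu^{-1/2}\|g_\lambda\|_2^{1/2}\|g_\lambda'\|_2^{1/2}.
\]
Second, let $\xi_*$ minimize $|\Phi'|$ on $I$, so that $|\Phi'(\xi)|\ge\mu|\xi-\xi_*|$. On each side of $\xi_*$, let $\Theta$ be the primitive of $e^{i\Phi}$ which vanishes at the endpoint of $I$ on that side. By \eqref{vdc}, $|\Theta|\lesssim\min\{\mu^{-1/2},(\mu|\xi-\xi_*|)^{-1}\}$, and so $\|\Theta\|_{L^2(I)}\lesssim\mu^{-3/4}$. Integration by parts gives
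\[
|J|\lesssim\mu^{-1/2}\|g_\lambda\|_\infty+\mu^{-3/4}\|g_\lambda'\|_2 .
\]
To obtain \eqref{disp}, insert $\|g_\lambda\|_2\lesssim\jb\lambda^{-s}\|\varphi\|_X$, $\|g_\lambda'\|_2\lesssim\lambda^{-1}\|\varphi\|_X$ and $|g(\xi_v)|^2=\rho/\xi_v$.
\end{proof}

\subsection{The evolution of $\rho$}

\begin{proposition}\label{p:rho}
For $t\ge1$ and real $\chi\in C_c^\infty(\R)$,
\[
\Big|\frac d{dt}\int\chi\rho\,dv\Big|\lesssim t^{-1}\|\chi\|_{H^3}\|\varphi_x\|_\infty\|\varphi\|_X^3 .
\]
\end{proposition}

\begin{proof}
The linear flow preserves \eqref{rho-test}, so the derivative equals $-2\jb{\chi(V)\varphi_x,Q(\varphi)}_{L^2}$. If $\chi(V)$ is replaced by $\chi(x/t)$, Lemma~\ref{l:flux} gives the desired bound. In view of \eqref{Qbounds}, it remains to show that
\begin{equation}\label{swap}
\|(\chi(V)-\chi(x/t))\varphi_x\|_2\lesssim t^{-1}\|\chi\|_{H^3}\|\varphi\|_X .
\end{equation}

On the Fourier side $x=i\D_\xi$, and the symbol of $V$ has derivative $-2/\xi$. Hence, for $\tau\in\R$,
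\[
Le^{i\tau V}\varphi_x=e^{i\tau V}(L\varphi_x+2i\tau\varphi).
\]
No Dirac mass arises at $\xi=0$. Indeed, $\xi\hat\varphi$ lies in $H^1(\R)$ because $x\varphi_x=L\varphi_x+tV\varphi_x\in L^2$, and it vanishes at $0$ because $\hat\varphi\in L^2$. Now
\[
\D_\tau\big(e^{-i\tau x/t}e^{i\tau V}\varphi_x\big)=-it^{-1}e^{-i\tau x/t}Le^{i\tau V}\varphi_x,
\]
and integration in $\tau$ yields
\[
\|(e^{i\tau V}-e^{i\tau x/t})\varphi_x\|_2\lesssim t^{-1}\jb\tau^2\|\varphi\|_X .
\]
Since $\int\jb\tau^2|\hat\chi(\tau)|\,d\tau\lesssim\|\chi\|_{H^3}$, Fourier inversion gives \eqref{swap}.
\end{proof}

\subsection{Closing the bootstrap argument}

\begin{proof}[Proof of Theorem~\ref{t:gwp}]
Fix $\vartheta\in(0,1)$ so small that $s_1=(1-\vartheta)s>4+2\delta$. Whatever $C_0$ is, we may take $\eps$ small enough that $\beta\le\vartheta/100$.

Let $1\le t\le t'\le\min\{2t,T\}$ and $d=\rho(t')-\rho(t)$. Propositions~\ref{p:X} and~\ref{p:rho}, the bound $\|\varphi_x\|_\infty\lesssim t^{-1/2}$ and \eqref{rho} give
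\[
\|d\|_{H^{-3}}\lesssim\eps^2t^{3\beta-1/2},\qquad\|d\|_{H^1}\lesssim\eps^2t^{2\beta},\qquad|d(v)|\lesssim\eps^2t^{2\beta}\jb{\xi_v}^{-s}.
\]
From the first two bounds,
\[
\|d\|_\infty\lesssim\|d\|_2^{1/2}\|d\|_{H^1}^{1/2}\le\|d\|_{H^{-3}}^{1/8}\|d\|_{H^1}^{7/8}\lesssim\eps^2t^{3\beta-1/16}.
\]
A geometric mean with the third gives $|d(v)|\lesssim\eps^2t^{3\beta-\vartheta/16}\jb{\xi_v}^{-s_1}$. The exponent of $t$ is at most $-\vartheta/32$. We can therefore sum over dyadic times, starting from \eqref{rho} at $t=1$, and obtain
\[
\rho(t,v)\lesssim\eps^2\jb{\xi_v}^{-s_1},\qquad1\le t\le T .
\]

Insert this in \eqref{disp}, and bound the minimum there by $\jb\lambda^{-s_1/2}(t\lambda)^{-\vartheta/4}$. As $\beta\le\vartheta/4$, we get
\[
\|\varphi_\lambda(t)\|_\infty\lesssim\eps t^{-1/2}\jb\lambda^{-s_1/2}(1+\lambda^{-\vartheta/4}).
\]
The sum in \eqref{Y} converges, because $s_1/2>2+\delta$ and $\frac34-\delta>\frac\vartheta4$. For $t\le1$ we use $\|\varphi\|_Y\lesssim\|\varphi\|_{H^3}\lesssim\eps$ instead. Thus
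\[
\|\varphi(t)\|_Y\le C_1\eps\jb t^{-1/2},\qquad0\le t\le T,
\]
where $C_1$ is independent of $C_0$, $\eps$, $n$ and $T$.

Choose $C_0\ge2C_1$ large enough that \eqref{boot} holds strictly at $t=0$, and then choose $\eps$ small. By continuity and Proposition~\ref{p:smooth}, all the $\varphi^j$ are global and satisfy \eqref{boot} and Proposition~\ref{p:X} for all $t\ge0$. By Lemma~\ref{l:interp}, they converge in $C([0,T];H^s)$ for every $T$, and the limit $\varphi$ is the solution with data $\varphi_0$. The $H^s$ and $Y$ bounds pass to the limit by \eqref{Y}. The weighted bound does too, since $L\D_x\varphi^j\to L\D_x\varphi$ in the sense of distributions.
\end{proof}

\end{document}
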